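\documentclass[oneside, a4paper, 11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\TSpec}{\operatorname{TSpec}}
\newcommand{\TAnn}{\operatorname{TAnn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
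\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\Vecc}{\mathtt{Vec}}
\newcommand{\sVec}{\mathtt{sVec}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title{T-prime ideals via rectangular Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coulembier's classification of the T-prime ideals of the infinite symmetric group algebra in characteristic zero. It rests on two classical facts about determinants. One of them also yields the annihilators of the spherical representations, without any ergodic theory. Over an arbitrary field, we derive the semiring structure on T-prime ideals from direct sums and tensor products of objects.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bk$ be a field and let $S_\infty$ be the union of the finite symmetric groups. In characteristic zero, the prime ideals of $\bk S_\infty$ are labelled by infinite Young diagrams, see \cite{Br, FL}. Motivated by the theory of symmetric tensor categories, Coulembier singled out in \cite{Co1} the {\bf T-prime} ideals, which satisfy a primeness condition for the products $\bk S_r\otimes\bk S_l\to\bk S_{r+l}$, and proved that they form a semiring. His classification theorem, \cite[Theorem~3.2.1]{Co1}, identifies them in characteristic zero with the annihilators $\mP_{m,n}$ of super vector spaces, and characterises them among the prime ideals in several other ways. Over $\mC$, they are also the annihilators of spherical representations, by \cite[Theorem~4.1.1]{Co1}. The sequel \cite{Co2} develops the theory in positive characteristic.

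The classification in \cite{Co1} passes through Zalesskii's theory of inductive systems \cite{Za}, a finiteness lemma for antichains of infinite partitions, the Littlewood--Richardson rule and the hook theorem of Berele and Regev \cite{BR}. The result on spherical representations uses in addition the asymptotic character theory and the ergodic theorem of Vershik and Kerov \cite{VK}.

We prove both theorems without any of these tools. The starting point is the identity
$$s_{[a,b]}^2\;=\;s_{[a+1,b]}\,s_{[a-1,b]}+s_{[a,b+1]}\,s_{[a,b-1]},$$
where $s_{[a,b]}$ is the Schur function of the rectangle with $a$ rows and $b$ columns. It shows that whenever the diagram of a T-prime ideal contains a box, it also contains the box below it or the box to its right. The diagram is therefore a hook. To decide which hook belongs to a super vector space, or to a spherical representation, we only need the degrees of the numerator and denominator of one generating function. The classification is proved in Theorem~\ref{ThmMain} and the spherical case in Theorem~\ref{ThmSph}.

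Both ingredients are old. The identity is due to Kirillov \cite{Ki} and is a case of the Desnanot--Jacobi formula, see \cite{FK}. The second ingredient is the determinantal test for rationality of a power series, which goes back to Kronecker. Such determinants are familiar from the theory of totally positive sequences, see \cite{Ed}. Rationality of the generating function has been related to the vanishing of Schur functors for Hecke symmetries in \cite{Ha, Sk}, and for $\lambda$-rings in \cite{MW}. Our contribution is to observe that these two facts suffice for the classification of T-prime ideals.

We also shorten the proofs of two related statements in \cite{Co1}. The semiring axioms are obtained, over any field, without Mackey's formula, and the characterisation of $\sVec$ by its annihilator map is obtained without Deligne's theorem \cite{De}. One of the conditions in \cite[Theorem~3.2.1]{Co1} needs a small correction, which we explain in Remark~\ref{RemSum}. We do not revisit the results of \cite{Co1} on admissible representations, Verlinde categories or growth and dimension of ideals.

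Section~\ref{Prel} fixes notation and lists the facts about symmetric functions that we use. Section~\ref{SecT} deals with T-prime ideals over an arbitrary field. Section~\ref{Sec0} contains the classification and Section~\ref{SecComp} treats spherical representations. A reader interested only in these last two results can skip Subsection~\ref{SecOp}.

\section{Preliminaries}\label{Prel}

We set $\mN=\{0,1,2,\ldots\}$. All ideals are two-sided, and $(f)$ is the ideal of $\bk S_\infty$ generated by $f$.

\subsection{The infinite symmetric group}

\subsubsection{} We write $f\bullet g$ for the image of $f\otimes g$ under the inclusion $\bk S_r\otimes \bk S_l\subset\bk S_{r+l}$. For an ideal $I<\bk S_\infty$ and $r>0$ we put $I_r=I\cap\bk S_r$. By convention, $\bk S_0=\bk$ and $I_0=0$. The annihilators of the trivial and the sign representation are $J_+$ and $J_-$.

\subsubsection{} A {\bf diagram} is a subset of $\mZ_{>0}^2$ that is closed downwards for the product order. Its elements are {\bf boxes} and its maximal elements are {\bf corners}. We identify partitions with finite diagrams, the first coordinate being the row, and $\lambda\cup\mu$ is their union as sets. The rectangle $[a,b]$ is the smallest diagram containing the box $(a,b)$, and it is empty if $ab=0$. For $m,n\in\mN$, we have the {\bf hook}
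$$\Gamma_{m,n}\;=\;\{(a,b)\mid a\le m\mbox{ or }b\le n\}.$$
The hooks are precisely the diagrams whose complement has exactly one minimal element.

\begin{lemma}\label{LemHook}
A diagram $\Gamma\not=\mZ_{>0}^2$ is a hook if and only if it has no corners.
\end{lemma}
\begin{proof}
Clearly a hook has no corners. Conversely, let $m+1$ be the first row and $n+1$ the first column in which $\Gamma$ omits a box. Then $\Gamma$ contains $\Gamma_{m,n}$ and $\Gamma\setminus\Gamma_{m,n}$ is finite. If this set is non-empty, a maximal element of it is a corner of $\Gamma$.
\end{proof}

\subsection{Symmetric functions}
In this subsection $\mathrm{char}(\bk)=0$.

\subsubsection{}\label{Facts} For $\lambda\vdash r$, let $D^\lambda$ be the corresponding simple $\bk S_r$-module, $B_\lambda\subset\bk S_r$ its block and $z_\lambda$ the identity element of $B_\lambda$. Let $\Lambda$ be the ring of symmetric functions over $\mQ$, with Schur functions $s_\lambda$, complete symmetric functions $h_k=s_{(k)}$ and power sums $p_k$. We set $h_0=1$ and $h_k=0$ for $k<0$. We need the following textbook facts, see \cite[I.3, I.5 and I.7]{Ma}.
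\begin{enumerate}
\item[(a)] The algebra $\bk S_r$ is the product of the matrix algebras $B_\lambda$. So every ideal of $\bk S_\infty$ is generated by the $z_\lambda$ that it contains.
\item[(b)] We have $s_\lambda s_\mu=\sum_\kappa c^\kappa_{\lambda\mu}s_\kappa$, with $c^\kappa_{\lambda\mu}$ the multiplicity of $D^\lambda\boxtimes D^\mu$ in the restriction of $D^\kappa$. So $z_\lambda\bullet z_\mu$ lies in the sum of the $B_\kappa$ with $c^\kappa_{\lambda\mu}\not=0$.
\item[(c)] By the branching rule, for $r\ge|\lambda|$, the ideal of $\bk S_r$ generated by $z_\lambda$ is the sum of the $B_\kappa$ with $\lambda\subset\kappa\vdash r$. In particular, $c^\kappa_{\lambda\mu}\not=0$ implies $\kappa\supset\lambda\cup\mu$.
\item[(d)] If $\lambda$ has at most $a$ rows, then $s_\lambda=\det(h_{\lambda_i-i+j})_{1\le i,j\le a}$ (Jacobi--Trudi).
\end{enumerate}

\subsubsection{} For a square matrix $M$ of size $N\ge2$, let $M_i^j$ be obtained by deleting row $i$ and column $j$, and $M^\circ$ by deleting the first and last rows and columns. The Desnanot--Jacobi formula reads
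$$\det M_1^1\,\det M_N^N\;=\;\det M\,\det M^\circ+\det M_N^1\,\det M_1^N.$$
For $a,b\ge1$ and $M=(h_{b-i+j})_{1\le i,j\le a+1}$, fact (d) turns it into Kirillov's identity
\begin{equation}\label{EqRect}
s_{[a,b]}^2\;=\;s_{[a+1,b]}\,s_{[a-1,b]}+s_{[a,b+1]}\,s_{[a,b-1]}.
\end{equation}

\section{T-prime ideals}\label{SecT}

Here the field $\bk$ is arbitrary.

\subsection{Definition}

\begin{definition}[\cite{Co1}]
An ideal $I<\bk S_\infty$ is {\bf T-prime} if the map
$$\bk S_r/I_r\otimes\bk S_l/I_l\;\to\;\bk S_{r+l}/I_{r+l}$$
induced by $\bullet$ is injective for all $r,l>0$. It is {\bf weakly T-prime} if $f\bullet g\in I$ implies $f\in I$ or $g\in I$. The set of non-zero T-prime ideals, including $\bk S_\infty$ itself, is denoted by $\TSpec\bk S_\infty$.
\end{definition}

A T-prime ideal is weakly T-prime. A proper weakly T-prime ideal is prime, because $f\bullet g$ is the product of $f$ with a conjugate of $g$.

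\subsection{Tensor categories}

\subsubsection{} Let $\cA$ be a $\bk$-linear symmetric monoidal category with $\End(\unit)=\bk$. Borrowing a term from \cite{CEO2}, we call $\cA$ {\bf faithfully prime} if all the maps
\begin{equation}\label{EqFP}
\Hom(X,X')\otimes_{\bk}\Hom(Y,Y')\;\to\;\Hom(X\otimes Y,X'\otimes Y')
\end{equation}
are injective. We call $\cA$ a {\bf tensor category} if it is essentially small, abelian and rigid, and its objects have finite length. In a tensor category, $\otimes$ is exact and $\unit$ is simple, see \cite[Propositions~1.16 and~1.17]{DM}. The following lemma is known, see \cite[Proposition~2.1.3]{CEO2} and \cite[\S 2.4]{Co1}.

\begin{lemma}\label{LemAnn}
\begin{enumerate}
\item For an object $X$ of a faithfully prime category, there is a T-prime ideal $\TAnn(X)$, possibly zero, such that $\TAnn(X)_r$ is the kernel of $\bk S_r\to\End(X^{\otimes r})$ for all $r>0$.
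\item Every tensor category is faithfully prime.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $X\not=0$. Denote the kernels by $K_r$. By \eqref{EqFP}, the algebra $\bk S_r/K_r\otimes\bk S_l/K_l$ embeds in $\End(X^{\otimes (r+l)})$, and hence in $\bk S_{r+l}/K_{r+l}$. The case $l=1$ gives $K_{r+1}\cap\bk S_r=K_r$. So the $K_r$ define an ideal, and this ideal is T-prime.

For (2), rigidity reduces \eqref{EqFP} to the case $X=Y=\unit$. Since $\unit$ is simple with $\End(\unit)=\bk$, morphisms $f_1,\ldots,f_k:\unit\to X'$ are linearly independent if and only if they define a monomorphism $\unit^k\to X'$. By exactness, a tensor product of two monomorphisms is a monomorphism. Hence, if the families $(f_i)$ and $(g_j)$ are linearly independent, so is $(f_i\otimes g_j)$.
\end{proof}

\subsection{Operations}\label{SecOp}

\subsubsection{} We recall the two operations of \cite[\S 2.2]{Co1} on ideals $I,J<\bk S_\infty$. The ideal $(I\Join J)_r$ is the kernel of
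\begin{equation}\label{EqJoin}
\bk S_r\;\to\;\bk S_r/I_r\otimes\bk S_r/J_r,\qquad S_r\ni\sigma\mapsto\sigma\otimes\sigma.
\end{equation}
The ideal $(I\dagger J)_r$ is the common annihilator of the modules
$$\Ind^{S_r}_{S_i\times S_{r-i}}(\bk S_i/I_i\boxtimes\bk S_{r-i}/J_{r-i}),\qquad 0\le i\le r.$$
Let $\pi_i:\bk S_r\to\bk(S_i\times S_{r-i})$ be the linear projection that kills the permutations outside the subgroup. An element $f\in\bk S_r$ acts on the $i$-th module by the matrix $(\pi_i(u^{-1}fv))_{u,v}$, where $u,v$ run through representatives of $S_r/(S_i\times S_{r-i})$. So $(I\dagger J)_r$ is the kernel of the resulting map
\begin{equation}\label{EqDag}
\bk S_r\;\to\;\prod_{i=0}^r\Mat_{\binom{r}{i}}\left(\bk S_i/I_i\otimes\bk S_{r-i}/J_{r-i}\right).
\end{equation}

\begin{theorem}\label{ThmSemi}
\begin{enumerate}
\item For objects $X,Y$ of an additive faithfully prime category,
\begin{align*}
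\TAnn(X\oplus Y)&=\TAnn(X)\dagger\TAnn(Y),\\
\TAnn(X\otimes Y)&=\TAnn(X)\Join\TAnn(Y).
\end{align*}
\item $(\TSpec\bk S_\infty,\dagger,\Join)$ is a commutative semiring, with zero $\bk S_\infty$ and unit $J_+$.
\end{enumerate}
\end{theorem}

Since the zero ideal is excluded from $\TSpec\bk S_\infty$, we need an estimate. The argument for it is the one Latyshev used for codimensions of PI-algebras in \cite{La}.

\begin{lemma}\label{LemLat}
If $I_d\not=0$, then $\dim\bk S_r/I_r\le d^{2r}$ for all $r$.
\end{lemma}
\begin{proof}
Suppose that $w\in S_r$ is decreasing on a set of $d$ positions, and let $G<S_r$ be the symmetric group of that set. Then $w$ is the lexicographically largest element of $wG$. By conjugation, $I\cap\bk G\not=0$, so this ideal of $\bk G$ contains an element $f$ in which the identity has coefficient $1$. The relation $wf\in I$ expresses $w$, modulo $I$, by smaller permutations. So $\bk S_r/I_r$ is spanned by the permutations with no decreasing subsequence of length $d$.

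Colour each entry of such a permutation by the length of the longest decreasing subsequence ending there. Entries of one colour increase, so the permutation is determined by the induced colourings of positions and of values. There are at most $d^{2r}$ choices for these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSemi}]
Put $I=\TAnn(X)$ and $J=\TAnn(Y)$. The action of $\bk S_r$ on $(X\otimes Y)^{\otimes r}\simeq X^{\otimes r}\otimes Y^{\otimes r}$ is \eqref{EqJoin} followed by a map that is injective by \eqref{EqFP}. The same holds with \eqref{EqDag} for the action on
$$(X\oplus Y)^{\otimes r}\;\simeq\;\bigoplus_{i=0}^r\;\bigoplus_{u\in S_r/(S_i\times S_{r-i})}X^{\otimes i}\otimes Y^{\otimes (r-i)}.$$
This proves (1).

As in \cite[\S 6.1]{Co1} and \cite[\S 2.1]{Co2}, an ideal $I$ defines a symmetric monoidal category $\cA_I$. It has objects $E^{\otimes r}$ for $r\in\mN$, endomorphism algebras $\bk S_r/I_r$, no other non-zero morphisms, and tensor product $\bullet$. If $I$ is T-prime, then by definition $\cA_I$ is faithfully prime and $\TAnn(E)=I$.

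Given three T-prime ideals $I,J,K$, consider $\cA_I\otimes\cA_J\otimes\cA_K$, whose objects are triples and whose morphism spaces are tensor products, and adjoin formal direct sums. The resulting category is faithfully prime, since tensor products and direct sums of injective linear maps are injective. It contains objects $X,Y,Z$ with annihilators $I,J,K$. By (1) and Lemma~\ref{LemAnn}(1), the ideals $I\dagger J$ and $I\Join J$ are T-prime. Each semiring axiom now follows from the corresponding isomorphism of objects, such as $(X\oplus Y)\otimes Z\simeq (X\otimes Z)\oplus (Y\otimes Z)$, together with $\TAnn(0)=\bk S_\infty$ and $\TAnn(\unit)=J_+$.

Finally, if $I_d\not=0\not=J_d$, then by Lemma~\ref{LemLat} the targets of \eqref{EqJoin} and \eqref{EqDag} have dimension at most $d^{4r}$ and $(2d)^{2r}$. Both are below $r!$ for large $r$, so $I\Join J$ and $I\dagger J$ are non-zero.
\end{proof}

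\section{Characteristic zero}\label{Sec0}

From now on $\mathrm{char}(\bk)=0$.

\subsection{Classification of prime ideals}

The following description is classical, see \cite{Br, FL}. We include a direct proof.

\begin{prop}\label{PropPrime}
\begin{enumerate}
\item A proper ideal $I$ is prime if and only if $z_\lambda,z_\mu\not\in I$ implies $z_{\lambda\cup\mu}\not\in I$.
\item There is an inclusion reversing bijection $\Gamma\mapsto I_\Gamma$ from the set of infinite diagrams to the set $\Spec\bk S_\infty$ of prime ideals, determined by
$$z_\lambda\not\in I_\Gamma\quad\Longleftrightarrow\quad\lambda\subset\Gamma.$$
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{Facts}(c) we have $(z_\lambda)(z_\mu)=(z_{\lambda\cup\mu})$. With \ref{Facts}(a), this proves (1).

Let $I$ be prime. The set of $\lambda$ with $z_\lambda\not\in I$ is closed under subdiagrams by \ref{Facts}(c) and under finite unions by (1). It has members of every size, since $1\not\in I$. It is therefore the set of finite subdiagrams of an infinite diagram, namely its union.

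Conversely, for an infinite diagram $\Gamma$, let $I_\Gamma$ be generated by the $z_\lambda$ with $\lambda\not\subset\Gamma$. Any element of $I_\Gamma$ lies, for large $r$, in the sum of the $B_\kappa$ with $\kappa\vdash r$ and $\kappa\not\subset\Gamma$. If $\mu\subset\Gamma$, then for every $r\ge|\mu|$ there is $\kappa\vdash r$ with $\mu\subset\kappa\subset\Gamma$, and $z_\mu$ has a non-zero component in $B_\kappa$. Hence $z_\mu\not\in I_\Gamma$, and $I_\Gamma$ is prime by (1).
\end{proof}

\subsection{T-prime ideals}

We set $\mP_{m,n}=\TAnn(\bk^{m|n})$, computed in the category $\sVec$ of super vector spaces. By Theorem~\ref{ThmSemi}(1), this agrees with the definition $J_+^{\dagger m}\dagger J_-^{\dagger n}$ used in \cite{Co1}. A {\bf cover} of a prime ideal $I$ is a prime ideal $J\supsetneq I$ with no prime ideal strictly between the two.

\begin{theorem}\label{ThmMain}
For $(m,n)\not=(0,0)$ we have $\mP_{m,n}=I_{\Gamma_{m,n}}$. For a non-zero prime ideal $I<\bk S_\infty$, the following are equivalent:
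\begin{enumerate}
\item $I$ is T-prime;
\item $I$ has no cover;
\item $I=\mP_{m,n}$ for some $m,n\in\mN$;
\item $I$ is not a sum $J+K$ of two prime ideals different from $I$;
\item $I=\TAnn(X)$ for an object $X$ of a tensor category over $\bk$;
\item $I$ is weakly T-prime.
\end{enumerate}
\end{theorem}

The proof relies on two lemmas, one for each of the facts about determinants.

\begin{lemma}\label{LemCorner}
If $I_\Gamma$ is weakly T-prime, then $\Gamma$ has no corners.
\end{lemma}
\begin{proof}
Suppose that $(a,b)$ is a corner and put $\rho=[a,b]$. By \eqref{EqRect} and \ref{Facts}(c), every $\kappa$ with $c^\kappa_{\rho\rho}\not=0$ contains $(a+1,b)$ or $(a,b+1)$, so $\kappa\not\subset\Gamma$. By \ref{Facts}(b), we find $z_\rho\bullet z_\rho\in I_\Gamma$, although $z_\rho\not\in I_\Gamma$.
\end{proof}

\begin{lemma}\label{LemRat}
Let $I<\bk S_\infty$ be a proper ideal and $\varphi:\Lambda\to\mR$ a ring homomorphism such that $z_\lambda\in I$ if and only if $\varphi(s_\lambda)=0$. Put $H(t)=\sum_k\varphi(h_k)t^k$. If $H$ is not a rational function, then $I=0$. If $H$ is rational, and in lowest terms has numerator of degree $n$ and denominator of degree $m$, then $I=I_{\Gamma_{m,n}}$.
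\end{lemma}
\begin{proof}
If $z_\lambda,z_\mu\not\in I$, then $\varphi(s_\lambda s_\mu)\not=0$, so $z_\kappa\not\in I$ for some $\kappa\supset\lambda\cup\mu$. Hence $z_{\lambda\cup\mu}\not\in I$, and $I=I_\Gamma$ for some $\Gamma$ by Proposition~\ref{PropPrime}.

Fix $a,b\in\mN$ and consider the matrix with $a+1$ columns and with rows
$$\left(\varphi(h_{k-a}),\ldots,\varphi(h_{k-1}),\varphi(h_k)\right),\qquad k>b.$$
By \ref{Facts}(d), its maximal minors are, up to sign, the $\varphi(s_\lambda)$ for which $\lambda$ has exactly $a+1$ rows and $\lambda_{a+1}>b$. Each such $\lambda$ contains the box $(a+1,b+1)$, and one of them is the rectangle $[a+1,b+1]$. So this box lies outside $\Gamma$ if and only if all these minors vanish, that is, if and only if the columns are linearly dependent.

A dependence between the columns is the same as a polynomial $Q\not=0$ of degree at most $a$ for which $QH$ is a polynomial of degree at most $b$. If $H$ is not rational, there is never such a $Q$, so $\Gamma=\mZ_{>0}^2$ and $I=0$. Otherwise, there is one precisely when $a\ge m$ and $b\ge n$, so $\Gamma=\Gamma_{m,n}$.
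\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $V=\bk^{m|n}\not=0$, and let $\varphi(s_\lambda)$ be the multiplicity of $D^\lambda$ in $V^{\otimes|\lambda|}$. By \ref{Facts}(b), this defines a ring homomorphism $\varphi:\Lambda\to\mR$, and $\varphi(s_\lambda)=0$ if and only if $z_\lambda\in\mP_{m,n}$. The $S_k$-invariants of $V^{\otimes k}$ form the space $\bigoplus_i\Sym^i\bk^m\otimes\wedge^{k-i}\bk^n$, so
$$H(t)\;=\;\frac{(1+t)^n}{(1-t)^m}.$$
Lemma~\ref{LemRat} gives $\mP_{m,n}=I_{\Gamma_{m,n}}$.

Now write $I=I_\Gamma$, with $\Gamma\not=\mZ_{>0}^2$. Condition (3) says that $\Gamma$ is a hook or equivalently, by Lemma~\ref{LemHook}, that $\Gamma$ has no corners. Clearly (3) implies (5), and (5) implies (1) by Lemma~\ref{LemAnn}. Further, (1) implies (6), and (6) implies (3) by Lemma~\ref{LemCorner}.

Next we compare (2) and (3). If $x$ is a corner of $\Gamma$, then $I_{\Gamma\setminus\{x\}}$ covers $I$. Conversely, if $I_{\Gamma'}$ covers $I$, take a minimal box $x$ of $\Gamma\setminus\Gamma'$. Then the diagram $\Gamma'\cup\{x\}$ must equal $\Gamma$, so $x$ is a corner of $\Gamma$.

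Finally we compare (4) and (3). If $\Gamma$ is not a hook, its complement has two distinct minimal boxes $x$ and $y$. A partition that is not contained in $\Gamma$ cannot be contained in both $\Gamma\cup\{x\}$ and $\Gamma\cup\{y\}$, so $I=I_{\Gamma\cup\{x\}}+I_{\Gamma\cup\{y\}}$. If $\Gamma$ is a hook, let $x$ be the minimal box of its complement. Every prime ideal strictly contained in $I$ then lies in $I_{\Gamma\cup\{x\}}\subsetneq I$, and so does any sum of such ideals.
\end{proof}

\begin{remark}\label{RemSum}
In \cite[Theorem~3.2.1(4)]{Co1} the two summands are not required to be prime, but this requirement cannot be dropped. The idempotent $e=z_{(1,1,1)}$ satisfies $e\in\mP_{2,0}\subset J_+$ and $1-e\in J_-$. Writing $f=f(1-e)+fe$ for $f\in J_+$, we find
$$J_+\;=\;(J_+\cap J_-)+\mP_{2,0}.$$
Here $J_+=\mP_{1,0}$ is T-prime, while neither summand contains $1-(1\,2)\in J_+$.
\end{remark}

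\subsection{Tensor categories}

Since distinct pairs $(m,n)$ give distinct hooks, Theorems~\ref{ThmSemi} and~\ref{ThmMain} yield a semiring isomorphism
$$\mN[x]/(x^2-1)\;\xrightarrow{\sim}\;\TSpec\bk S_\infty,\qquad m+nx\mapsto\mP_{m,n}.$$
We say that an object has {\bf type} $m+nx$ if its annihilator is $\mP_{m,n}$. A tensor category has {\bf moderate growth} if none of its objects has zero annihilator, see \cite[\S 4]{CEO1}. We can now recover \cite[Theorem~3.3.1]{Co1}.

\begin{corollary}
Let $\bk$ be algebraically closed and $\cC$ a tensor category of moderate growth. Then $\TAnn(X)$ depends only on the composition factors of $X\in\cC$, with their multiplicities. The map $\TAnn$, from isomorphism classes of objects to $\TSpec\bk S_\infty$, is injective if and only if $\cC$ is $\Vecc$ or $\sVec$. It is bijective if and only if $\cC$ is $\sVec$.
\end{corollary}
\begin{proof}
A composition series of $X$ induces a finite $S_r$-stable filtration on $X^{\otimes r}$, with associated graded $(\operatorname{gr}X)^{\otimes r}$. The idempotent $z_\lambda$ vanishes on one of these objects if and only if it vanishes on the other. So $\TAnn(X)=\TAnn(\operatorname{gr}X)$.

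The map is bijective for $\sVec$, and injective but not surjective for $\Vecc$. Conversely, assume that it is injective, so that $\cC$ is semisimple, and that $\cC$ is not $\Vecc$. Let $X,Y$ be simple objects not isomorphic to $\unit$, of types $m+nx$ and $m'+n'x$. Then $n,n'>0$, by injectivity. The objects $X^{\oplus n'}\oplus\unit^{\oplus m'n}$ and $Y^{\oplus n}\oplus\unit^{\oplus mn'}$ have the same type, so $X\simeq Y$. In particular $X\simeq X^\ast$, and $X\otimes X\simeq\unit\oplus X^{\oplus c}$ for some $c\in\mN$. Comparing types gives $c=2m$ and $n^2-m^2=1$, so $(m,n)=(0,1)$. Hence $X\otimes X\simeq\unit$, with braiding $-1$, and $\cC\simeq\sVec$ by \cite[\S 8.4]{EGNO}.
\end{proof}

\section{The complex numbers}\label{SecComp}

\subsection{Spherical representations}

\subsubsection{} Let $\bk=\mC$. We write the actions of the two factors of $S_\infty\times S_\infty$ on the left and on the right. A simple unitary representation is {\bf spherical} if it contains a unit vector $v$ with $gv=vg$ for all $g\in S_\infty$. We recall how these representations are labelled, see \cite{BO}.

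Let $\omega=(\alpha,\beta)$ be a pair of non-increasing sequences of non-negative reals with $\gamma:=\sum_i(\alpha_i+\beta_i)\le1$. Define a ring homomorphism $\varphi_\omega:\Lambda\to\mR$ by
$$p_1\mapsto1,\qquad p_k\mapsto\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k\quad\mbox{for }k>1.$$
Then $T^\omega$ is the spherical representation for which $(gv,v)=\varphi_\omega(p_g)$ for all $g\in S_r$, where $p_g$ is the product of the $p_k$ over the lengths $k$ of the cycles of $g$. By Thoma's theorem, every spherical representation is of this form.

\begin{theorem}\label{ThmSph}
Let $m$ and $n$ be the numbers of non-zero terms of $\alpha$ and of $\beta$. If $\gamma=1$ and $m,n$ are finite, then the left and right annihilators of $T^\omega$ in $\mC S_\infty$ both equal $\mP_{m,n}$. In all other cases both are zero.
\end{theorem}
\begin{proof}
The vectors $gv=vg$ span a subspace that is stable under both actions, and hence dense. As the two actions commute, $f\in\mC S_\infty$ lies in the left annihilator if and only if $fv=0$, and in the right annihilator if and only if $vf=0$. Since $fv=vf$, the two annihilators are one and the same proper ideal $I$.

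Let $\chi^\lambda$ be the character of $D^\lambda$, for $\lambda\vdash r$. The element $z_\lambda$ acts as an orthogonal projection. By the Frobenius character formula, see \cite[I.7]{Ma},
$$\|z_\lambda v\|^2\;=\;(z_\lambda v,v)\;=\;\frac{\dim D^\lambda}{r!}\sum_{g\in S_r}\chi^\lambda(g)\,\varphi_\omega(p_g)\;=\;\dim D^\lambda\cdot\varphi_\omega(s_\lambda).$$
So Lemma~\ref{LemRat} applies to $I$ and $\varphi_\omega$, with
$$H(t)\;=\;\exp\Big(\sum_{k>0}\varphi_\omega(p_k)\frac{t^k}{k}\Big)\;=\;e^{(1-\gamma)t}\prod_i\frac{1+\beta_it}{1-\alpha_it}.$$
This meromorphic function has $m$ poles, all positive, and $n$ zeros, all negative, counted with multiplicity. It is rational precisely when $m,n$ are finite and $\gamma=1$, and then its numerator and denominator have degrees $n$ and $m$. We conclude by Lemma~\ref{LemRat} and Theorem~\ref{ThmMain}.
\end{proof}

Every pair $(m,n)\not=(0,0)$ occurs in the theorem. Hence the non-zero annihilators of spherical representations are exactly the non-zero proper T-prime ideals of $\mC S_\infty$.

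\end{document}
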